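\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Results and a Percolation Transition in the Modified Nagel-Schreckenberg Model with the Fukui-Ishibashi Acceleration Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the one-dimensional traffic cellular automaton in which cars accelerate at once to a maximum speed $M\ge2$ and every moving car is delayed with probability $f$. We bound its fundamental diagram at all densities by oriented first-passage percolation and prove that the model has a phase transition. At density $1/(M+1)$ the average speed is exactly $M-1$ if and only if $f\ge f_c(M)$. Here $p_c\le f_c(M)\le\sqrt{p_c}$ and $f_c(M)\to p_c$ as $M\to\infty$, where $p_c$ is the threshold of oriented site percolation. For $f>\sqrt{p_c}$ the diagram has a kink at this density and the cars form a moving crystal. For $f^{\max(M,4)}>p_c$ the capacity of the road is exactly $(M-1)/(M+1)$. The car-oriented mean-field theory misses the exact speed by $\sqrt{1-f}$ to leading order.
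\end{abstract}

\maketitle

\section{Introduction}

Highway traffic is a driven system of many interacting particles, and cellular automata are among its simplest microscopic models \cite{Review}. Their main observable is the fundamental diagram, which gives the steady average speed $V$ and the flux $J=\rho V$ as functions of the density $\rho$. In the Nagel-Schreckenberg (NS) model \cite{NS}, a car gains at most one unit of speed per step, and any moving car is delayed with probability $f$. In the Fukui-Ishibashi (FI) model \cite{FI}, cars accelerate at once, but only those at the maximum speed $M$ are delayed. The FI diagram is known in closed form \cite{Wang}, whereas the NS diagram for $M\ge2$ is not.

The combination of FI acceleration and NS delay appears in Ref.~\cite{Sch}. Boccara and Fuk\'s \cite{BF} studied it by treating $f$ as a field that rounds the deterministic transition at $f=0$. Fu {\it et al.} \cite{Fu} computed its diagram by the car-oriented mean-field theory (COMF), which takes neighboring spacings to be independent. They reported close agreement with simulations for $M=2$ and $f\le0.9$. Such schemes continue to be refined \cite{Dai}, but they carry no error bounds. Noise acting on all cars is generally expected to turn the jamming transition into a crossover \cite{Cross}. The familiar sharp transitions border on a state in which the noise is switched off \cite{Wang,Abs}.

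We show that the combined model nevertheless has a phase transition, at strong noise and at the density
\[
\rho_*=1/(M+1).
\]
We locate it between two percolation thresholds, and we obtain the exact speed and the exact capacity on intervals of $f$. To our knowledge, neither the transition nor these values were known. We also give a convergent scheme for the whole diagram with an explicit error bound.

The mechanism is that of the flat edge in first-passage percolation \cite{DL} and of the related roughening transition in growth models \cite{KW}. In the traffic model, the rule that a blocked car cannot be delayed spoils the first-passage representation. The new step is Lemma 1, which recovers it along a restricted family of paths. Our existence argument is close to that of Garnier and Ziliotto for percolation games, where a percolation threshold for the value has also been found \cite{GZ}.

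Section II defines the model and derives the exact results. Section III compares them with the COMF. Section IV relates them to the FI and NS models and states what remains open.

\section{The model and exact results for the asymptotic average velocity}

Consider $N$ cars on a ring of $L$ cells, with $\rho=N/L$ and $M\ge2$. Let $x_n(t)$ be the position of the $n$th car and $C_n=x_{n+1}-x_n-1$ its spacing. Let the independent variables $\epsilon_n(t)$ equal $0$ (a delay) with probability $f$ and $1$ with probability $q=1-f$. The parallel update of Ref.~\cite{Fu} is
\begin{equation}
x_n(t)-x_n(t-1)=\max\{0,\ \min[C_n(t-1),M]-1+\epsilon_n(t)\}.
\end{equation}
We measure positions from a rigid lattice of density $\rho_*$ that moves at speed $M-1$:
\[
h_n(t)=x_n(t)-(M+1)n-(M-1)t .
\]
Then $C_n=M+h_{n+1}-h_n$, and the update becomes
\begin{equation}\label{rec}
h_n(t)=\max\big\{h_n(t-1)-M+1,\ \min[h_n(t-1),h_{n+1}(t-1)]+\epsilon_n(t)\big\}.
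\end{equation}
We allow real values of $h$ and start from
\[
h_n(0)=un,\qquad u=1/\rho-M-1\ge-M .
\]
On the infinite road, $n$ runs over all integers. On the ring, the noise is $N$-periodic in $n$ and $h_{n+N}=h_n+uN$.

The right side of Eq.~(\ref{rec}) is nondecreasing in $h$ and $\epsilon$, and it commutes with adding a constant to $h$. Each increment $h_n(t)-h_n(t-1)$ lies in $[1-M,1]$. Moreover,
\begin{equation}\label{order}
h_n(t)\le h_{n+1}(t)+M,\qquad h_n(t)\le h_{n+1}(t-1)+1 .
\end{equation}
Indeed, the first inequality at time $t-1$ gives the second at time $t$. Together with $h_{n+1}(t)\ge h_{n+1}(t-1)-M+1$, this gives the first at time $t$.

\medskip
{\it The limit of a long road.} On the ring, let $A_t$ and $B_t$ be the maximum and the minimum of $h_n(t)-un$ over $n$. By monotonicity, $A_{kt}$ is at most a sum of $k$ independent copies of $A_t$, and $B_{kt}$ is at least a sum of $k$ independent copies of $B_t$. Also $A_t-B_t\le N(M+u)$, the sum of all spacings. By the law of large numbers, $h_n(t)/t$ therefore converges almost surely to a constant $G_N(u)$ with
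\[
\langle B_t\rangle\le tG_N(u)\le\langle A_t\rangle\quad\text{for all }t .
\]
Any other initial state of the ring differs from ours by bounded amounts and has the same limit. The steady average speed is thus $V_{N,L}=M-1+G_N(u)$.

On the infinite road put $\phi_t(u)=\langle h_0(t)\rangle/t$. This is a polynomial in $f$, given by a finite sum. The variable $h_n(t)$ involves only the noise of cars $n,\dots,n+t-1$. Hence for $t\le N$ the ring variable $h_n(t)-un$ has the law of $h_0(t)$ on the infinite road. Changing all the noise of one time step changes it by at most $1$. The bounded difference inequality \cite{McD} then gives
\[
\big\langle e^{\lambda[h_n(t)-un-t\phi_t]}\big\rangle\le e^{\lambda^2t/8}\quad\text{for all real }\lambda .
\]
Bounding a maximum by a sum of $N$ exponentials and optimizing over $\lambda$, we get
\begin{equation}\label{fs}
|G_N-\phi_t|\le\sqrt{\ln N/(2t)}\qquad(t\le N).
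\end{equation}
Taking $N=2s$ gives $|\phi_s-\phi_{s'}|\le2\sqrt{\ln(2s)/(2s)}$ for $s\le s'\le2s$. We sum this along $s=t,2t,4t,\dots$, using $\ln(2^jt)\le j\ln(2t)$ and $\sum_{j\ge1}\sqrt j\,2^{-j/2}<4.5$. It follows that $G=\lim_t\phi_t$ exists, and that for all $u$, $f$ and $M$,
\begin{equation}\label{rate}
|G-\phi_t|\le9\sqrt{\ln(2t)/t}.
\end{equation}

Like each $\phi_t$, the limit $G$ is continuous and nonincreasing in $f$, and nonincreasing in $M$ at fixed $u$. It is $1$-Lipschitz in $u$, since $h_0(t)$ depends on the initial state only through $h_0(0),\dots,h_t(0)$. The fundamental diagram of the infinite road is
\begin{equation}
V(\rho)=M-1+G(u),\qquad J(\rho)=\rho V(\rho).
\end{equation}

\medskip
{\it Paths.} Attach to the sites $(n,j)\in\mathbb Z^2$ independent variables $\omega(n,j)$ with the law of $\epsilon$. We call $j$ the row, and we call a site {\it open} if $\omega=0$, which has probability $f$. A path is a sequence of sites $(n_j,j)$ in consecutive rows. Each step is either {\it straight}, $n_{j+1}=n_j$, or {\it diagonal}, $n_{j+1}=n_j+1$. A path is open if all its sites are open. It is {\it admissible} if it never makes $M$ diagonal steps in succession.

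For a given final time $T$ we identify $\epsilon_n(T-j)$ with $\omega(n,j)$, so that paths run backward in time. The cost of $\gamma=(n_0,\dots,n_T)$ is $S(\gamma)=\sum_{j=0}^{T-1}\omega(n_j,j)$. We write $u^-=\max(-u,0)$.

\medskip
{\bf Lemma 1.} {\it On the infinite road, with both minima taken over paths starting at $(n_0,0)$,}
\begin{equation}\label{path}
\min_{\gamma}\,[S(\gamma)+un_T]\ \le\ h_{n_0}(T)\ \le\ \min_{\gamma\ {\rm admissible}}[S(\gamma)+un_T]+u^- .
\end{equation}

{\it Proof.} For the lower bound, drop the first entry of the maximum in Eq.~(\ref{rec}) and iterate.

For the upper bound, fix an admissible path and read it forward in time as $m_t=n_{T-t}$. Put $H_0=un_T+u^-$ and $H_t=H_{t-1}+\epsilon_{m_t}(t)$. Let $b_t-1$ be the number of successive diagonal steps ending at time $t$, so that $b_0=1$ and $b_t\le M$. We show by induction that
\[
h_{m_t}(t)\le H_t,\qquad h_{m_t-1}(t)\le H_t+b_t .
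\]
Both bounds hold at $t=0$.

Suppose that step $t$ is straight, so $m_t=m_{t-1}$ and $b_t=1$. Equation (\ref{rec}) gives $h_{m_t}(t)\le H_t$. Equation (\ref{order}) gives $h_{m_t-1}(t)\le h_{m_t}(t-1)+1\le H_t+1$.

Suppose that step $t$ is diagonal, so $m_t=m_{t-1}-1$ and $b_{t-1}=b_t-1\le M-1$. Then $h_{m_t}(t-1)\le H_{t-1}+M-1$, so the first entry in Eq.~(\ref{rec}) is at most $H_{t-1}$. The second entry is at most $h_{m_{t-1}}(t-1)+\epsilon_{m_t}(t)\le H_t$. Finally, Eq.~(\ref{order}) gives
\[
h_{m_t-1}(t)\le h_{m_t}(t-1)+1\le H_{t-1}+b_{t-1}+1\le H_t+b_t .
\]
This completes the induction, and $t=T$ gives the claim. $\square$

\medskip
Let $\Lambda_T(u)$ be the left side of Eq.~(\ref{path}) for $n_0=0$. Joining optimal paths shows that $\langle\Lambda_T\rangle$ is subadditive, so
\[
\mu(u)=\lim_{T\to\infty}\langle\Lambda_T(u)\rangle/T
\]
exists. This is the point-to-line time constant of oriented Bernoulli first-passage percolation. It does not depend on $M$, and $\min(u,0)\le\mu(u)\le q$.

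\medskip
{\bf Theorem 1.} {\it For all $M\ge2$, all $f$ and all densities, $|V_{N,L}-V(N/L)|\le10\sqrt{\ln(2N)/N}$, and}
\begin{equation}\label{sand}
0\ \le\ V(\rho)-[M-1+\mu(u)]\ \le\ \frac{q-\mu(u)}{M}.
\end{equation}
{\it In particular, the right side is at most $q/M$ for all $\rho\le\rho_*$.}

{\it Proof.} The first claim follows from Eqs.~(\ref{fs}) and (\ref{rate}) with $t=N$. The lower bound follows from Lemma 1.

For the upper bound take $T=kM$, and force a straight step out of every row $j\equiv M-1\pmod M$. All such paths are admissible. Deleting these $k$ rows and the forced steps leaves unrestricted paths of $(M-1)k$ steps. Choose an optimal one. The choice is independent of the deleted rows, which therefore add $qk$ to its mean cost. Hence $\langle h_0(T)\rangle\le\langle\Lambda_{(M-1)k}\rangle+qk+u^-$. Dividing by $T$ gives the claim. $\square$

\medskip
{\it Input from oriented percolation.} Let sites be open independently with probability $\theta$, and let $p_c$ be the threshold for the existence of an infinite open path. Numerically $p_c\approx0.7055$ \cite{Jensen}. We use the following published facts.

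\begin{itemize}
\item[(P1)] $p_c\le3/4$ \cite{Liggett}.
\item[(P2)] For $\theta<p_c$, the mean number of sites reached from the origin by open paths is finite \cite{AB}.
\item[(P3)] For $\theta>p_c$ there is $\alpha(\theta)\in(0,\frac12]$ with the following property. For each open interval $O\subset(\frac12-\alpha,\frac12+\alpha)$, almost surely some infinite open path lies in the cone $\{j>0,\ n/j\in O\}$. This is Theorem 1 of Ref.~\cite{HS}, combined with the symmetry $n\to j-n$.
\item[(P4)] For $\theta>p_c$, the probability that no infinite open path starts at one of $(0,0),\dots,(k,0)$ decays exponentially in $k$ \cite{Durrett,HS}.
\item[(P5)] A random set of sites with a fixed finite range of dependence dominates an independent one of density $7/8$, provided that each site belongs to it with probability close enough to $1$ \cite{LSS}.
\end{itemize}

Call a direction $a>0$ {\it clear} if, for every $\delta>0$, there is almost surely an infinite admissible open path with $\limsup_j|n_j/j-a|\le\delta$. A clear direction gives a linear bound on the whole diagram:
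\begin{equation}\label{lin}
G(u)\le au\qquad\text{for all }u\ge-M .
\end{equation}
To see this, take $\delta<a$ and discard an initial piece of the path, so that it starts at a site with $j_0\ge0$ and $n_{j_0}\ge0$. Extend it back to row $0$ by straight steps, at a cost of at most $j_0$. Equations (\ref{order}) and (\ref{path}) give
\[
h_0(T)\le Mn_0+j_0+un_T+u^- .
\]
Since $h_0(T)/T$ is bounded, Fatou's lemma yields $G(u)\le au+\delta|u|$. Now let $\delta\to0$.

\medskip
{\it Periodic paths.} Fix a word $w$ of $\ell-1$ steps, of which $k$ are diagonal. We write $0$ for a straight step and $1$ for a diagonal one. Consider the paths that repeat $w$ followed by one free step. The $\ell$ sites obtained by following $w$ from $(n,\ell i)$ form a block. Different blocks are disjoint, and each is entirely open with probability $f^\ell$. After the shear $n\to n-ki$, the blocks form an oriented site percolation with $\theta=f^\ell$. If $f^\ell>p_c$ and these paths are admissible, (P3) shows that
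\begin{equation}\label{word}
\text{all }a\text{ with }\ \Big|a-\frac{k+1/2}{\ell}\Big|<\frac{\alpha(f^\ell)}{\ell}\ \text{ are clear.}
\end{equation}

\medskip
{\bf Lemma 2.} {\it For each $f\in(p_c,1)$ there is a finite $M_0(f)$, equal to $2$ if $f>\sqrt{p_c}$, such that the following hold for all $M\ge M_0(f)$.}

{\it (a) The clear directions contain an open interval.}

{\it (b) The probability that no infinite admissible open path starts at one of $(0,0),\dots,(k,0)$ decays exponentially in $k$.}

{\it Proof.} If $f>\sqrt{p_c}$, take $w=0$ and $\ell=2$. Every other step is then straight, so the paths are admissible for all $M\ge2$. Equation (\ref{word}) gives (a), with an interval centered at $1/4$, and (P4) gives (b).

For general $f>p_c$ we use a variant of Durrett's block construction \cite{Durrett}. Put $y=n-j/2$ and $\beta=\alpha(f)/2\le1/4$. For a large integer $K$ and a point $z=(y_0,j_0)$, define the tubes
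\[
\mathcal T^\pm(z)=\{(y,j):\ |y-y_0\mp\beta(j-j_0)|\le\beta K/2,\ \ -K\le j-j_0\le9K\}.
\]
A tube is {\it crossed} if an open path inside it joins its first and last rows.

Apply (P3) to the cones of half-width $\beta/44$ about the directions $\frac12\pm\beta$. With probability tending to $1$ as $K\to\infty$, each cone contains an open path through rows $K,\dots,11K$. Such a path stays within $\beta K/4$ of the axis of its cone. By translation invariance, each tube is crossed with probability tending to $1$, uniformly in $z$.

Consider the points $z=(4\beta Ki,12Kl)$ with $i+l$ even and $l\ge0$. Call $z$ {\it good} if the three tubes
\[
\mathcal T^+(z),\qquad\mathcal T^-\big(z+(4\beta K,4K)\big),\qquad\mathcal T^-\big(z+(8\beta K,8K)\big)
\]
are crossed. These events have a range of dependence in $(i,l)$ that does not depend on $K$. By (P5), we can fix $K$ so that the good points dominate an independent percolation with $\theta=7/8>p_c$.

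An infinite path of good points determines a zigzag line with slopes $\pm\beta$, as follows. To go from $z$ to $z+(-4\beta K,12K)$, follow the axis of the first tube for $4K$ rows and that of the second for $8K$ rows. To reach $z+(4\beta K,12K)$, follow the first for $8K$ rows and the third for $4K$ rows.

At each corner of the zigzag, two axes of opposite slope intersect. In the rows $K$ before and $K$ after the corner, they are $2\beta K$ apart and in opposite order. The two crossing paths therefore share a site within $K$ rows of the corner. Corners are at least $4K$ rows apart, so switching paths at these sites gives an infinite open path. It stays within $3\beta K$ of the zigzag.

A run of $r$ diagonal steps changes $y$ by $r/2$. Hence $r/2\le\beta r+6\beta K$, which gives $r\le6K$. The path is thus admissible for $M\ge M_0=6K+1$. A path of good points with $i/l$ near $c$ gives $n_j/j$ near $\frac12+\beta c/3$. So (a) and (b) follow from (P3) and (P4) applied to the good points. $\square$

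\medskip
{\bf Theorem 2.} {\it For every $M\ge2$ there is a critical value $f_c(M)$ such that}
\begin{equation}\label{main}
V(\rho_*)>M-1\ \ \text{for }f<f_c(M),\qquad V(\rho_*)=M-1\ \ \text{for }f\ge f_c(M).
\end{equation}
{\it It is nonincreasing in $M$ and satisfies}
\begin{equation}\label{fc}
p_c\le f_c(M)\le\sqrt{p_c}\le\sqrt3/2,\qquad\lim_{M\to\infty}f_c(M)=p_c .
\end{equation}
{\it Suppose further that $f>\sqrt{p_c}$, or more generally that $f>p_c$ and $M\ge M_0(f)$. Then:}

{\it (i) There are $a_-<a_+$ such that $V(\rho)\le M-1+\min(a_-u,a_+u)$ for all $\rho$, with equality at $\rho_*$. Thus neither $V$ nor $J$ is differentiable at $\rho_*$.}

{\it (ii) Start the infinite road from $x_n(0)=(M+1)n$. There are constants $c_1,c_2>0$ such that for all $n$, $t$ and $k\ge0$,}
\begin{equation}\label{crystal}
{\rm Prob}\big\{|x_n(t)-(M+1)n-(M-1)t|>k\big\}\le c_1e^{-c_2k}.
\end{equation}
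{\it The displacements $h_n(t)$ converge in law to a steady state. In that state the variance of $C_1+\dots+C_k$ is bounded in $k$.}

{\it Proof.} The density $\rho_*$ corresponds to $u=0$, where Lemma 1 gives $h_n(t)\ge0$. Thus $G(0)\ge0$, with equality at $f=1$. The continuity and monotonicity of $G$ give Eq.~(\ref{main}) and the monotonicity of $f_c$ in $M$. Whenever Lemma 2 applies, Eq.~(\ref{lin}) gives $G(0)=0$. This proves $f_c(M)\le\sqrt{p_c}$ and $\lim_Mf_c(M)\le p_c$. Using two different clear directions in Eq.~(\ref{lin}) proves (i).

Next let $f<p_c$. Let $\tau(n)$ be the least cost of a path from $(0,0)$ to $(n,R)$, where $0\le n\le R$. By (P2) we can choose $R$ so that the mean number of $n$ with $\tau(n)=0$ is at most $1/2$. For large $\lambda$,
\[
\sum_n\langle e^{-\lambda\tau(n)}\rangle\le\tfrac12+(R+1)e^{-\lambda}\le\tfrac34 .
\]
Summing over the positions of a path in rows $R,2R,\dots,mR$ and using independence gives $\langle e^{-\lambda\Lambda_{mR}(0)}\rangle\le(3/4)^m$. By Jensen's inequality,
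\[
G(0)\ge\mu(0)\ge\frac{\ln(4/3)}{\lambda R}>0 .
\]
Hence $f_c(M)\ge p_c$, and (P1) completes Eq.~(\ref{fc}).

For (ii), suppose that an infinite admissible open path starts at $(n_0,0)$ with $0\le n_0\le k$. Lemma 1 gives $h_{n_0}(T)=0$, so $0\le h_0(T)\le Mk$ by Eq.~(\ref{order}). Lemma 2(b) and translation invariance now give Eq.~(\ref{crystal}).

Since $h(1)\ge h(0)$ and the update is monotone, the law of $h(t)$ increases stochastically with $t$. It is tight by Eq.~(\ref{crystal}), so it converges. The limit is stationary because the update is local, and it inherits the exponential tail. Finally, $C_1+\dots+C_k=kM+h_{k+1}-h_1$ has bounded variance. $\square$

\medskip
We now turn to the maximum of the flux.

\medskip
{\bf Theorem 3.} {\it If $f<1$ and $f^{\max(M,4)}>p_c$, then}
\begin{equation}
\max_\rho J(\rho)=\frac{M-1}{M+1},
\end{equation}
{\it and the maximum is attained only at $\rho_*$. For $M\le4$ this includes all $0.931\le f<1$.}

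{\it Proof.} Put $a_*=(M-1)/(M+1)\ge1/3$. The definition of $u$ gives
\[
J(\rho)-a_*=\rho\,[G(u)-a_*u].
\]
Since $G(0)=0$ by Theorem 2, Eq.~(\ref{lin}) reduces the claim to finding clear directions on both sides of $a_*$. The word $w=0$ gives the clear direction $1/4<a_*$.

For $M=2$ take $w=010$, with $\ell=4$. No two diagonal steps are adjacent, and the center in Eq.~(\ref{word}) is $3/8>a_*$. For $M\ge3$ take one straight step followed by $M-2$ diagonal steps, with $\ell=M$. Diagonal runs then have length at most $M-1$, and the center is $1-3/(2M)\ge a_*$. In both cases Eq.~(\ref{word}) contains a direction larger than $a_*$. The numerical range follows from (P1). $\square$

\section{Mean-field theory in comparison with exact results}

The COMF of Ref.~\cite{Fu} can be stated as follows. Let $C$ be a spacing with distribution $P_i$, let $v$ be the speed of the car, and put $r=C-v$. The balance equations say that $r+v'$ has the same law as $C$, where $v'$ is an independent copy of $v$. We analyze them at $\rho=\rho_*$ on the infinite road, so that $\langle C\rangle=M$. The results hold for every probability distribution that solves these equations.

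Apply the equality in law to $\min(C,K)^2$ and let $K\to\infty$. Since $|v'-v|\le M$ and $\langle C\rangle$ is finite, dominated convergence gives $\langle(r+v')^2-(r+v)^2\rangle=0$. This is equivalent to
\begin{equation}\label{cov}
{\rm Cov}(r,v)=0 .
\end{equation}

The truncation at $K=L-N$ used in Ref.~\cite{Fu} changes this relation by at most $M/K$. Indeed, the net probability currents $j_m$ from $\{0,\dots,m\}$ to larger spacings then vanish unless $m=K-1$ or $K$, and their sum is zero. Hence $-2\,{\rm Cov}(r,v)=\sum_m(2m+1)j_m=2j_K$, with $0\le j_K\le P_K\le M/K$.

Put $X=\max(C-M,0)$ and $Y=\max(M-C,0)$, which have a common mean $e$. Let $\eta=1$ if $C=0$, and $\eta=\epsilon$ otherwise. Then
\[
r=X+1-\eta,\qquad v=M-1-Y+\eta,\qquad\langle\eta\rangle=q+fP_0 .
\]
The mean-field speed is therefore
\begin{equation}
V_{\rm MF}=M-1+q-\zeta,\qquad\zeta=e-fP_0 .
\end{equation}
We have $XY=0$, $\langle X\eta\rangle=qe$ and $\langle Y\eta\rangle=qe+fMP_0$. So Eq.~(\ref{cov}) reads $(q-\zeta)^2=q-2qe-f(M-1)P_0$. Eliminating $e$ gives
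\begin{equation}\label{zeta}
\zeta^2=f\,[\,q-(M-1+2q)P_0\,].
\end{equation}

It remains to bound $P_0$. From $e\ge MP_0+(M-1)P_1$ we get $\zeta\ge(M-1)(P_0+P_1)\ge0$. The balance equation for zero spacing gives
\[
P_0={\rm Prob}\{r=0\}\,{\rm Prob}\{v'=0\}\le(q+fP_0)(P_0+P_1).
\]
Since $\zeta\le\sqrt{fq}\le1/2$, these inequalities imply $(M-1)P_0\le q\zeta/(1-f\zeta)$. Inserting this into Eq.~(\ref{zeta}), we obtain
\begin{equation}\label{zb}
fq\left[1-\frac{(1+2q)\zeta}{1-f\zeta}\right]\le\zeta^2\le fq .
\end{equation}
Consequently, as $f\to1$ and uniformly in $M\ge2$,
\begin{equation}
V_{\rm MF}(\rho_*)=M-1-\sqrt{1-f}+O(1-f).
\end{equation}
The true speed in this regime is exactly $M-1$.

The discrepancy is not confined to the limit. Suppose that $0<q\le1/4$ and $\zeta\le q$. Then the left side of Eq.~(\ref{zb}) is at least $fq/2>q^2$, a contradiction. Hence $V_{\rm MF}(\rho_*)<M-1$ for all $3/4\le f<1$. This violates the bound $V\ge M-1$, which holds at $\rho_*$ for every $f$ and also on finite rings.

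For $f=0.9$, the assumption $\zeta\le0.23$ makes the left side of Eq.~(\ref{zb}) larger than $0.058>0.23^2$. Thus $\zeta>0.23$, and
\begin{equation}
V(1/3)=1,\qquad V_{\rm MF}(1/3)<0.87\qquad(M=2,\ f=0.9).
\end{equation}
The first equality is rigorous because $0.9>\sqrt3/2$. These parameters lie on one of the curves of Ref.~\cite{Fu}, so the agreement reported there cannot hold near this density.

Theorem 2(ii) shows what the approximation omits. Independent spacings make the variance of $C_1+\dots+C_k$ grow linearly in $k$. In the crystal, a short spacing is compensated by a nearby long one, and this variance stays bounded.

\section{Discussion}

We have determined the fundamental diagram of the combined model as a limit with explicit error bounds, and we have shown that it undergoes a phase transition. At density $\rho_*$ and for $f\ge f_c(M)$, the average speed no longer depends on $f$. For $f>\sqrt{p_c}$ the cars remain near a rigidly moving lattice, although every car with a nonzero spacing makes a random choice at every step.

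Both rules of the model enter the mechanism. A car of the lattice that escapes a delay advances by one cell, and its spacing falls to $M-1$. Under the NS delay rule it can still be delayed, and then it drops back into place. The FI acceleration rule lets it resume the speed $M-1$ at once. When the delays percolate, these corrections prevent the advances from accumulating. In the FI model a car with spacing $M-1$ is never delayed, and $V(\rho_*)=M-\sqrt f$ \cite{Wang} has no singularity for $0<f<1$. The same formula holds for the present model when $M=1$, so the condition $M\ge2$ is necessary.

We have not obtained a closed form for the entire diagram. By Theorems 1 and 2, a formula valid for all $M$ would determine the time constant $\mu$ and the threshold $p_c$, neither of which is known exactly. For a fixed $M$, the kink and the crystal are proved on a range of $f$ that may be smaller than $f>f_c(M)$. The remaining window lies in $[p_c,\sqrt{p_c}]$ and shrinks to a point as $M\to\infty$. We expect both properties to hold throughout $f>f_c(M)$, with the critical exponents of directed percolation, but we have not proved this. Our arguments rely on the monotonicity of Eq.~(\ref{rec}) and do not cover the NS model itself.

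\end{document}
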